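\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,float}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\w}{\overline{w}}

\title{A Simpler Learning-Augmented Query Policy\\ for Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding a minimum spanning tree when each edge weight lies in a known interval, comes with an untrusted prediction, and can be revealed by a query. Erlebach, de Lima, Megow and Schl\"oter gave an algorithm whose competitive ratio is close to one for good predictions, grows linearly with their hop distance $k_h$, and stays bounded for bad ones. We give a short, self-contained proof of their theorem, with better constants. For every integer $\gamma\ge3$, our algorithm makes at most $\min\{(1+\frac1\gamma)\opt+(1+\frac2\gamma)k_h,\ \gamma\cdot\opt\}$ queries. The earlier proofs maintain a maximum matching in a changing auxiliary graph and charge its changes to prediction errors. We replace this by a telescoping sum and a greedy choice of disjoint witness sets.
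\end{abstract}

\section{Introduction}

The numbers in an optimization problem are often known only approximately, and measuring them exactly has a price. In the model of \emph{explorable uncertainty}, which goes back to Kahan~\cite{Kahan}, each number is given as an interval and a \emph{query} reveals it. An algorithm queries until it can name an optimal solution, and it is compared with the smallest number $\opt$ of queries that would have sufficed on the same input. For the minimum spanning tree (MST) problem, the best deterministic competitive ratio is~$2$~\cite{EHKMR}.

Erlebach, de Lima, Megow and Schl\"oter~\cite{ELMS20} asked what can be gained from a prediction of each weight that may be wrong. Two ratios describe the extremes~\cite{LV,PSK}: the \emph{consistency} is the competitive ratio for correct predictions, and the \emph{robustness} is the ratio for arbitrary ones. Between the extremes, they measure the error by the \emph{hop distance} $k_h$, which counts interval endpoints lying between predicted and true weights. Their main result is an MST algorithm with competitive ratio
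\begin{equation}\label{eq:old}
\min\Bigl\{1+\frac1\gamma+\Bigl(5+\frac1\gamma\Bigr)\frac{k_h}{\opt},\ \max\Bigl\{3,\gamma+\frac1{\opt}\Bigr\}\Bigr\}
\end{equation}
for any integer $\gamma\ge2$. The algorithm first removes the edges that the predictions declare unavoidable, distinguishing three kinds of cycles. It then queries a minimum vertex cover of an auxiliary bipartite graph in a prescribed order. When an error changes this graph, it repairs a maximum matching along augmenting paths and restarts. A charging argument with five cases bounds the repairs in terms of~$k_h$.

\paragraph{Main results}
We prove~\eqref{eq:old} without vertex covers, matchings or restarts. For every integer $\gamma\ge3$ we obtain the better ratio
\[
\min\Bigl\{1+\frac1\gamma+\Bigl(1+\frac2\gamma\Bigr)\frac{k_h}{\opt},\ \gamma\Bigr\},
\]
and the case $\gamma=3$ also implies~\eqref{eq:old} for $\gamma=2$. The whole proof is in Section~\ref{sec:mst}. The bound on the number of queries uses only textbook facts about cycles and cuts. One published algorithm is cited, and only for the running time.

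The same lemmas give a short derivation of a second result of~\cite{ELMS20}, namely $1.5$-consistent and $2$-robust algorithms for the minimum, sorting and MST problems. The main proof does not depend on it, and we give it in the appendix.

\paragraph{Further related work}
The closest later work is the conference paper~\cite{ELMS22} by the same authors. It achieves the ratio $\min\{1+\frac1\gamma+5k_h/\opt,\ \gamma+1\}$, again by maintaining a matching with augmenting paths. It also gives a separate $(1+\frac1\gamma)$-consistent and $\gamma$-robust algorithm that has no error-dependent guarantee. No deterministic $\gamma$-robust algorithm has better consistency~\cite[Theorem~2.1]{ELMS20}. For $\gamma\ge3$, our algorithm combines this optimal tradeoff with a linear dependence on the error. Such a combination was known for the minimum and sorting problems~\cite{ELMS20,ELMS23}, but to our knowledge not for spanning trees.

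Witness sets were introduced in~\cite{BHKR} and applied to spanning trees in~\cite{EHKMR}. Megow, Mei{\ss}ner and Skutella~\cite{MMS} introduced the reduction to instances in which one tree is minimum for both the lower and the upper limits. They used it for a randomized algorithm; see~\cite{Ghasemi} for recent progress in that direction. Erlebach and Hoffmann~\cite{EH} solved the offline problem, and Diwan et al.~\cite{DHMS} extended their result to matroids and more general uncertainty areas. Merino and Soto~\cite{MS} studied bases that are optimal for all realizations.

\section{Definitions and accuracy of predictions}\label{sec:def}

\paragraph{Problem definitions}
An \emph{instance} is a connected multigraph $G=(V,E)$ with an interval $I_e$ for each edge. An edge is \emph{open} if $I_e=(L_e,U_e)$ with $L_e<U_e$. Otherwise it is \emph{trivial}, and $I_e$ is the single point $L_e=U_e$. A \emph{realization} is a vector $x$ with $x_e\in I_e$ for all $e$. The hidden true weights $w$ and the given predictions $\w$ are realizations. An instance is \emph{solved} if some spanning tree is an MST for every realization.

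To \emph{reveal $x$ on $Q\subseteq E$} is to replace $I_e$ by $\{x_e\}$ for all $e\in Q$. The set $Q$ is \emph{$x$-feasible} if this yields a solved instance. A \emph{query} to an open edge $e$ reveals $w$ on $\{e\}$ and resets $\w_e$ to $w_e$. An algorithm makes queries adaptively until the instance is solved. Intervals, predictions and feasibility refer to the current instance unless we say otherwise.

\paragraph{Competitive analysis}
Let $\ALG$ be the set of queried edges. Fix a smallest $w$-feasible set $\OPT$ of the input, and let $\opt=|\OPT|$. An algorithm is \emph{$\rho$-competitive} if $|\ALG|\le\rho\cdot\opt$ on every input. A \emph{witness set} is a set of open edges that meets every $w$-feasible set. As $\OPT$ stays $w$-feasible when edges are queried, it meets every witness set found during a run.

\paragraph{Accuracy of predictions}
In the input instance, let $e$ be an open edge and let $g\ne e$ lie on a common cycle with~$e$. We say that $g$ \emph{hops} over $L_e$ if exactly one of $w_g,\w_g$ is at most $L_e$, and over $U_e$ if exactly one of them is at least $U_e$. Each hop has a direction:
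\begin{align*}
\text{\emph{inward}:}\quad& \w_g\le L_e<w_g\quad\text{or}\quad w_g<U_e\le\w_g,\\
\text{\emph{outward}:}\quad& w_g\le L_e<\w_g\quad\text{or}\quad \w_g<U_e\le w_g.
\end{align*}
Let $k_{\rm in}$ and $k_{\rm out}$ be the numbers of inward and outward hops. The \emph{hop distance} $k_h$ of~\cite{ELMS20} counts all these hops, together with jumps over trivial intervals, which we do not need. Thus $k_{\rm in}+k_{\rm out}\le k_h$.

\section{Overview of techniques}\label{sec:overview}

Call a smallest $\w$-feasible set of the current instance a \emph{plan}. Our algorithm computes a new plan in every iteration, and nearly all its queries are taken from the plan.

\paragraph{The general framework}
A planned query shortens the plan by one, and a hop can lengthen it by at most one. Summing over the run shows that \emph{any} algorithm makes at most $\opt+k_h$ planned queries. We may therefore choose them freely, with only robustness in mind.

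For robustness we collect disjoint witness sets greedily, and each of them pays for $\gamma$ queries. From a witness pair we query only one planned edge. The other edge is \emph{reserved}, and it keeps the remaining credit of $\gamma-1$. Once the total credit covers every edge that still matters, we can follow the plan to the end.

Suppose that we run out of disjoint pairs before then. We show that the plan contains more than half of the edges that matter. This is possible only if the predicted weight of some reserved edge would make another edge unavoidable. We then test that prediction by querying the reserved edge. These tests are the only unplanned queries, and each can be charged to $\gamma$ planned queries or hops.

\paragraph{Parameterized error-sensitive guarantees}
This strategy gives the following theorem.

\begin{theorem}\label{thm:main}
For every integer $\gamma\ge3$, there is a deterministic polynomial-time algorithm for the MST problem under uncertainty with
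\[
|\ALG|\le\min\Bigl\{\Bigl(1+\frac1\gamma\Bigr)\opt+\Bigl(1+\frac2\gamma\Bigr)k_h,\ \gamma\cdot\opt\Bigr\}.
\]
\end{theorem}

\begin{coro}[{\cite[Theorem~3.3]{ELMS20}}]
For every integer $\gamma\ge2$, the competitive ratio~\eqref{eq:old} can be achieved in polynomial time.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} with parameter $\max\{3,\gamma\}$.
\end{proof}

The error-sensitive bound of~\cite{ELMS22} follows in the same way. There, a value that passes both limits of an interval counts only once, which at most doubles our coefficient of $k_h$ and leaves it below~$5$.

\paragraph{Relation to the earlier proof}
Several ingredients come from~\cite{ELMS20}, and we prove them again in the form we need. Lemma~\ref{lem:partner} combines their Lemmas~5.3 and~5.4 with the preprocessing of~\cite{MMS}. The two disjoint feasible sets in Lemma~\ref{lem:half} appear in the proof of their Lemma~5.2. Remembering unqueried partners, adding $\gamma-2$ predicted queries to a witness set, and making one more query when a prediction is confirmed are also their ideas.

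The simplification comes from two new steps. The first is the global count of planned queries (Lemma~\ref{lem:planned}); it extends to whole feasible sets the argument for single mandatory edges in~\cite[Theorem~2.3]{ELMS20}. The second is the stopping rule for the greedy choice, with the counting argument behind it (Lemma~\ref{lem:rules}).

\section{The minimum spanning tree problem}\label{sec:mst}

\subsection{Preliminaries}

By a \emph{cut} we mean the set of edges between two complementary vertex sets that both induce connected subgraphs. Any two edges of a cut lie on a common cycle. A cycle and a cut never share exactly one edge.

For a spanning tree $T$, let $C_f$ be the fundamental cycle of $f\notin T$, and let $X_e$ be the fundamental cut of $e\in T$. We call $(e,f)$ an \emph{exchange pair} if $e\in T$, $f\notin T$ and $e\in C_f$, or equivalently $f\in X_e$. A \emph{conflict} is an exchange pair with $U_e>L_f$. The tree $T$ is an MST for $x$ if and only if $x_e\le x_f$ for all exchange pairs. Hence it is an MST for every realization if and only if it has no conflict.

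An open edge $e$ is \emph{settled} by a cycle through $e$ if all other edges $g$ of the cycle have $U_g\le L_e$. It is settled by a cut through $e$ if all other edges $g$ of the cut have $L_g\ge U_e$. Let
\[
Z=\{e\in E: e\text{ is open and not settled by any cycle or cut}\}.
\]
Queries only shrink intervals, so they never add an edge to $Z$. The next lemma is a standard observation (cf.~\cite{MS}).

\begin{lemma}\label{lem:settled}
An instance is solved if and only if $Z=\emptyset$. If $Q$ is $x$-feasible, then so is $Q\cap Z$.
\end{lemma}

\begin{proof}
If a tree has no conflict, then each open edge is settled by its fundamental cycle or cut. So $Z=\emptyset$ in a solved instance.

A settled edge is always the unique heaviest edge of a cycle, or always the unique lightest edge of a cut. Thus it lies in no MST of any realization, or in every MST of every realization. Changing its weight within its interval therefore does not change the set of MSTs. Consequently, realizations that agree on $Z$ have the same MSTs. This gives both remaining claims.
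\end{proof}

In particular, every plan is a subset of $Z$, and it is nonempty if $Z$ is.

\subsection{Counting planned queries}

A set that is feasible for one realization becomes feasible for another if we add the edges whose limits are crossed.

\begin{lemma}\label{lem:transfer}
Let $x,x'$ be realizations. Let $D$ be the set of open edges $e$ that share a cycle with some $g\ne e$ such that $x_g\le L_e<x'_g$ or $x'_g<U_e\le x_g$. If $Q$ is $x$-feasible, then $Q\cup D$ is $x'$-feasible.
\end{lemma}

\begin{proof}
Let $e\notin Q\cup D$ be open. By Lemma~\ref{lem:settled}, some cycle or cut settles $e$ after $x$ is revealed on $Q$. This depends on $x$ only through inequalities $x_g\le L_e$ or $x_g\ge U_e$ for edges $g\in Q$ that share a cycle with $e$. Since $e\notin D$, these inequalities also hold for $x'$. So the same cycle or cut settles $e$ after $x'$ is revealed on $Q\cup D$. Now apply Lemma~\ref{lem:settled} again.
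\end{proof}

Consider any algorithm that, in iteration $i$, fixes a plan $P_i$ and then queries a set $B_i$, possibly adaptively. We call the queries in $B_i\cap P_i$ \emph{planned}.

\begin{lemma}\label{lem:planned}
The total number of planned queries is at most $\opt+k_h$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the input with $x=w$, $x'=\w$ and $Q=\OPT$. This gives $|P_1|\le\opt+k_{\rm out}$.

Next apply it to the instance at the start of iteration $i$, with $Q=P_i$ and with $x,x'$ the prediction vectors before and after the iteration. Call the resulting set $D_i$. The next instance arises by revealing $x'$ on $B_i$, so $(P_i\cup D_i)\setminus B_i$ is $x'$-feasible in it. Hence
\[
|P_{i+1}|\le|P_i|-|B_i\cap P_i|+|D_i|,
\]
where, for the last iteration, $P_{i+1}$ is a plan of the final instance. Each edge of $D_i$ has a limit over which some edge of $B_i$ hops inward. The sets $B_i$ are disjoint, so $\sum_i|D_i|\le k_{\rm in}$. Summing gives $\sum_i|B_i\cap P_i|\le|P_1|+k_{\rm in}\le\opt+k_h$.
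\end{proof}

\subsection{Identifying witness sets}

A \emph{lower limit tree} is a spanning tree $T$ such that every exchange pair $(e,f)$ has $L_e<L_f$, or $L_e=L_f$ and $U_e\le U_f$. Kruskal's algorithm finds one. We call $T$ \emph{proper} if $U_e\le U_f$ holds for all exchange pairs. A conflict $(e,f)$ satisfies $L_e\le L_f<U_e$, so $e$ is open. If $T$ is proper, then $L_f<U_e\le U_f$, so $f$ is open too.

For an edge $y$ that occurs in a conflict, we choose a \emph{partner} $\pi(y)$ among the edges in conflict with $y$. If $y\notin T$, we take one with the largest upper limit. If $y\in T$, we take one with the smallest lower limit. Ties are broken arbitrarily.

\begin{lemma}\label{lem:partner}
Let $y$ occur in a conflict of a lower limit tree $T$, and suppose that $y\notin T$ or that $T$ is proper. If $Q$ is $x$-feasible and $\pi(y)\notin Q$, then $y\in Q$ and $x_y\notin I_{\pi(y)}$.
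\end{lemma}

\begin{proof}
Write $L',U'$ for the limits after revealing $x$ on $Q$, so that $L'_g\le x_g\le U'_g$ for all $g$. In that instance $\pi(y)$ is still open, so some cycle or cut settles it.

First let $y=f\notin T$ and $e=\pi(f)$. Every $g\in X_e$ has $x_g>L_e$, because either $L_g>L_e$, or $L_g=L_e<U_e\le U_g$ and $g$ is open. Every cycle through $e$ has a second edge in $X_e$, so no cycle settles $e$. Hence a cut does. This cut contains an edge $g\ne e$ of $C_f$, and
\[
L_g\le L_f<U_e\le L'_g .
\]
The lower limit of $g$ has moved. So $g$ was open, $g\in Q$, and $U_g>x_g\ge U_e$. If $g\ne f$, then $(g,f)$ is a conflict, contrary to the choice of $e$. Thus $g=f$, as required.

Now let $T$ be proper, $y=e\in T$ and $f=\pi(e)$. The argument is the mirror image. Every $g\in C_f$ has $x_g<U_f$, because either $U_g<U_f$, or $L_g\le L_f<U_f=U_g$. So no cut settles $f$, and a cycle does. This cycle contains an edge $g\ne f$ of $X_e$, and $U_g\ge U_e>L_f\ge U'_g$. Hence $g\in Q$ and $L_g<x_g\le L_f$. The choice of $f$ gives $g=e$.
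\end{proof}

We use the lemma in three ways.
\begin{itemize}
\item[(W1)] If $T$ is proper, then $\{y,\pi(y)\}$ meets every $x$-feasible set, for every $x$.
\item[(W2)] If $T$ is proper and $x_y\in I_{\pi(y)}$, then $\pi(y)$ lies in every $x$-feasible set.
\item[(W3)] If $T$ is not proper, take an exchange pair $(e,f)$ with $U_e>U_f$. It is a conflict, so $U_{\pi(f)}>U_f$. As $T$ is a lower limit tree, $L_{\pi(f)}<L_f$. Thus $I_f\subseteq I_{\pi(f)}$, and $\pi(f)$ lies in every $x$-feasible set, for every $x$. We call such an edge $\pi(f)$ \emph{forced}.
\end{itemize}

\begin{lemma}\label{lem:half}
Let $T$ be a proper lower limit tree.
\begin{itemize}
\item[(a)] $Z$ is the set of edges that occur in a conflict.
\item[(b)] If $\w_y\notin I_{\pi(y)}$ for all $y\in Z$, then every conflict $(e,f)$ has $\w_e\le L_f$ and $\w_f\ge U_e$, and every plan has at most $|Z|/2$ edges.
\end{itemize}
\end{lemma}

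\begin{proof}
(a) An open edge in no conflict is settled by its fundamental cycle or cut. Conversely, both edges of a conflict $(e,f)$ are open and lie in $X_e\cap C_f$. A cycle settling one of them would contain a second edge $g\in X_e$ with $U_g\le L_f$, but $U_g\ge U_e>L_f$. A cut settling one of them would contain a second edge $g\in C_f$ with $L_g\ge U_e$, but $L_g\le L_f<U_e$.

(b) From $\w_e<U_e\le U_{\pi(e)}$ and $\w_e\notin I_{\pi(e)}$ we get $\w_e\le L_{\pi(e)}\le L_f$. Symmetrically, $\w_f\ge U_{\pi(f)}\ge U_e$. So revealing $\w$ on either edge of a conflict removes that conflict, and revealing never creates one. Hence the disjoint sets $Z\cap T$ and $Z\setminus T$ are both $\w$-feasible.
\end{proof}

\subsection{Algorithm regarding hop distance}

Algorithm~\ref{alg:main} keeps a set $R$ of reserved edges. An edge leaves $R$ when it is queried, and at no other time. Within an iteration, partners and intervals are those at its start.

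\begin{algorithm}[H]
\caption{MST under uncertainty with predictions, for an integer $\gamma\ge3$}\label{alg:main}
Set $R\leftarrow\emptyset$.

\smallskip
\textbf{Phase 1.} While $|Z|>(\gamma-1)|R|$, compute a plan $P$ and a lower limit tree $T$, and apply the first rule that fits.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $P\cap R\ne\emptyset$, query one edge of $P\cap R$.
\item If $T$ is not proper, query a forced edge.
\item If $\{y,\pi(y)\}\cap R=\emptyset$ for some $y\in Z$, query one edge of this pair that lies in $P$, and add the other edge to $R$.
\item Otherwise, choose $y\in Z\cap R$ with $\w_y\in I_{\pi(y)}$. Query $y$ and $\gamma-2$ edges of $P\setminus\{\pi(y)\}$. If $w_y\in I_{\pi(y)}$, query $\pi(y)$ as well.
\end{enumerate}
\textbf{Phase 2.} While $Z\ne\emptyset$, compute a plan and query one of its edges.
\end{algorithm}

\begin{lemma}\label{lem:rules}
The rules can always be carried out. Every query is planned, except for the query to $y$ in Rule~4.
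\end{lemma}

\begin{proof}
A forced edge lies in $P$ by (W3), and the pair in Rule~3 meets $P$ by (W1). Suppose that Rule~4 is reached, so that $P\cap R=\emptyset$ and $T$ is proper. Every $y\in Z\setminus R$ has $\pi(y)\in R$, since Rule~3 does not apply. Hence $\pi(y)\notin P$, and Lemma~\ref{lem:partner} gives
\begin{equation}\label{eq:stuck}
y\in P\quad\text{and}\quad\w_y\notin I_{\pi(y)}\qquad\text{for all }y\in Z\setminus R.
\end{equation}
Thus $|P|\ge|Z|-|R|$. Since $|Z|>(\gamma-1)|R|\ge2|R|$, we obtain
\[
|P|>|Z|/2\qquad\text{and}\qquad|P|>(\gamma-2)|R|.
\]
By the first inequality and Lemma~\ref{lem:half}(b), some $y\in Z$ has $\w_y\in I_{\pi(y)}$. Any such $y$ lies in $R$ by~\eqref{eq:stuck}, and $\pi(y)\in P$ by (W2). As $R\ne\emptyset$, the second inequality shows that $P$ has at least $\gamma-2$ edges besides $\pi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
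Every iteration queries an open edge, so the algorithm stops. It stops with $Z=\emptyset$, that is, with a solved instance.

\smallskip\noindent\textbf{$\gamma$-robustness.}
We collect a family $\mathcal W$ of witness sets. Rule~2 adds the singleton of its forced edge. Rule~3 adds its pair. Rule~4 adds $\{\pi(y)\}$ if $w_y\in I_{\pi(y)}$. These are witness sets by (W3), (W1) and (W2), respectively.

Each new set consists of edges that are neither queried nor reserved at the start of the iteration. For the singletons, this holds because they lie in $P$ and Rule~1 did not apply. From the end of the iteration on, each edge of the set is queried or reserved. So the sets are pairwise disjoint, and $|\mathcal W|\le\opt$.

Let $q$ be the number of queries made so far. Between the iterations of Phase~1 we have
\begin{equation}\label{eq:invariant}
q+(\gamma-1)|R|\le\gamma|\mathcal W|.
\end{equation}
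Indeed, both sides start at zero. Rule~1 lowers the left side. Rule~2 adds $1$ on the left and $\gamma$ on the right. Rule~3 adds $\gamma$ to both sides. In Rule~4, the first $\gamma-1$ queries are offset by $y$ leaving $R$, and a query to $\pi(y)$ adds $1$ on the left and $\gamma$ on the right.

At the end of Phase~1, we have $|Z|\le(\gamma-1)|R|$. Phase~2 queries only edges of this set $Z$, by Lemma~\ref{lem:settled}. So~\eqref{eq:invariant} gives $|\ALG|\le\gamma|\mathcal W|\le\gamma\cdot\opt$.

\smallskip\noindent\textbf{Error-dependent bound.}
Let $a$ be the number of planned queries, and let $b$ be the number of executions of Rule~4. Then $|\ALG|=a+b$ by Lemma~\ref{lem:rules}. To an execution of Rule~4 with edge $y$, assign the following $\gamma$ items:
\begin{itemize}\setlength{\itemsep}{0pt}
\item the planned query made by Rule~3 when it reserved $y$;
\item the $\gamma-2$ planned queries in $P\setminus\{\pi(y)\}$;
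\item the planned query to $\pi(y)$ if $w_y\in I_{\pi(y)}$, and otherwise a hop of $y$ over a limit of $\pi(y)$.
\end{itemize}
The hop in the last item exists because $\w_y\in I_{\pi(y)}$, $w_y\notin I_{\pi(y)}$, and the two edges share a cycle. No item is assigned twice, so $\gamma b\le a+k_h$. With Lemma~\ref{lem:planned},
\[
|\ALG|\le\Bigl(1+\frac1\gamma\Bigr)a+\frac{k_h}{\gamma}\le\Bigl(1+\frac1\gamma\Bigr)\opt+\Bigl(1+\frac2\gamma\Bigr)k_h .
\]

\noindent\textbf{Running time.}
There are at most $|E|$ iterations. The set $Z$ is found with two connectivity tests per edge. For the plan we use the result of Erlebach and Hoffmann~\cite{EH}: given open or trivial intervals and a realization $x$, a smallest $x$-feasible set can be computed in polynomial time.
\end{proof}

\section*{Final remarks}

Section~\ref{sec:mst} uses only properties of cycles and cuts that hold for the circuits and cocircuits of any matroid. Theorem~\ref{thm:main} therefore extends to minimum-weight bases, with plans computed by the algorithm of~\cite{DHMS}.

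The assumption $\gamma\ge3$ is needed for the inequality $|Z|>2|R|$ in Lemma~\ref{lem:rules}. Like the error-sensitive MST algorithms of~\cite{ELMS20,ELMS22}, ours does not guarantee robustness below~$3$. We do not know whether a $2$-robust MST algorithm can guarantee $1.5\cdot\opt+O(k_h)$ queries.

\appendix
\section{Appendix for optimal robustness}

In the \emph{minimum problem}, we are given a family of sets of uncertain elements and must identify a minimum of each set. In the \emph{sorting problem}, we must sort each set. Sorting is the minimum problem for all pairs of elements that share a set.

\begin{theorem}[{\cite[Theorem~3.1]{ELMS20}}]
The minimum, sorting and MST problems under uncertainty each admit a $1.5$-consistent and $2$-robust algorithm.
\end{theorem}

The two-stage design below, including the use of K\H{o}nig's theorem, is that of~\cite{ELMS20,ELMS22}. Lemma~\ref{lem:partner} lets us state the first stage once for all three problems.

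\begin{proof}
View a set as a two-vertex multigraph with one edge per element. Each problem then asks for MSTs of one or more graphs that may share edges, and a query set is feasible if and only if it is feasible for each graph. Call an edge \emph{live} if it lies in the set $Z$ of some graph. An edge that is not live never becomes live. To \emph{clean up} is to query forced edges until the lower limit tree of each graph is proper. Forced edges lie in $\OPT$, and they are live by Lemma~\ref{lem:settled}.

\smallskip\noindent\textbf{First stage.}
Clean up. While some graph has an edge $y\in Z$ with $\w_y\in I_{\pi(y)}$, put $u=\pi(y)$ and $J=I_u$, and perform the following round.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Query $u$ and clean up.
\item If $y$ is still live, let $v$ be its new partner in a graph where $y\in Z$. Query $y$, and query $v$ if $w_y\in J$. Clean up.
\end{enumerate}
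The \emph{block} of the round is $\{u,y,v\}$ if the conditional query to $v$ is made, and $\{u,y\}$ otherwise. Its edges are live before the round and not live after it, so the blocks are disjoint.

A block of size three contains at least two edges of $\OPT$, because $u\in\OPT$ by (W2) and $\{y,v\}$ is a witness set. A block of size two is a witness set. If $w=\w$, then all queried edges of a block of size two lie in $\OPT$: the edge $u$ does by (W2), and $y$ was either forced or not queried. All queries outside the blocks are forced.

Let $O$ be the set of edges of $\OPT$ that are live after this stage. We have shown that the stage makes at most $2|\OPT\setminus O|$ queries, and at most $1.5|\OPT\setminus O|$ if $w=\w$. It remains to finish with at most $2|O|$ queries, and at most $|O|$ if $w=\w$.

\smallskip\noindent\textbf{Second stage.}
Let $H$ be the graph on the live edges whose adjacent pairs are the conflicts, and let $K$ be a minimum vertex cover of $H$. By Lemma~\ref{lem:half}(b), a query that returns the predicted weight removes all conflicts of that edge. The trees then stay proper, because an exchange pair that is not a conflict has $L_e\le U_e\le L_f\le U_f$. In particular, querying $K$ solves the instance if $w=\w$.

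\smallskip\noindent\emph{Minimum and sorting.}
Each tree is a single edge, and it is the partner of every edge in conflict with it. So $O$ is a vertex cover of $H$ by (W1), and $|K|\le|O|$. Query $K$ and clean up. Cleaning up takes at most $|O|$ queries, and none if $w=\w$.

Suppose that some graph still has a conflict $(e',f')$. Both of these edges are open, so neither was queried. Let $\{e\}$ be the tree of this graph at the start of the stage. Write $L,U$ for the limits at that time, and $U'_e$ for the final upper limit of $e$. Both trees are proper, so $U_e\le U_{e'}\le U'_e\le U_e$, and equality holds throughout. Hence $L_{e'}\le L_{f'}<U_e$. One of $e',f'$ differs from $e$ and was therefore in conflict with $e$. It follows that $e\in K$, so $U'_e=w_e<U_e$, a contradiction.

\smallskip\noindent\emph{MST.}
Here $H$ is bipartite. By K\H{o}nig's theorem, the vertices $u\in K$ have distinct neighbors $m(u)\notin K$. Query $K\setminus T$ by nondecreasing lower limit and then $K\cap T$ by nonincreasing upper limit, stopping at the first answer that differs from its prediction.

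Just before $u$ is queried, the edges in conflict with $m(u)$ are unqueried members of $K$ on the same side of $H$ as $u$. By the order, $u$ is a valid choice for $\pi(m(u))$. So the pairs $\{u,m(u)\}$, for the queried $u$, are disjoint witness sets. If all answers are as predicted, we have solved the instance with at most $|O|$ queries.

Otherwise, query $m(u)$ for every $u\in K$ queried so far. Then, until the instance is solved, alternate between cleaning up and querying both edges of a pair $\{y,\pi(y)\}$. The queries of this stage are partitioned into witness sets of size at most two, each of which meets $O$. So there are at most $2|O|$ of them.
\end{proof}

\end{document}
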